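\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Lb}{\mathbb L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Uc}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\dist}{\operatorname{dist}}
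\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step} #1.}
\newcommand{\introheading}[1]{\par\medskip\noindent\textbf{#1.}\par\nobreak\smallskip}

\title{A short proof of Batchelor's formula for sedimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a stationary random suspension of rigid spheres settling in a Stokes fluid in dimension $d>2$. Duerinckx and Gloria recently proved Batchelor's formula for the first dilute correction to the mean settling speed by means of a renormalized cluster expansion. We give a short, self-contained proof of their theorem. It requires fewer correlation functions and yields a smaller remainder: $O(\lambda^2)$ instead of $O(\lambda^{3/2})$ for Poisson-like statistics of intensity $\lambda$.

The strain of the suspension is an orthogonal projection of the sum of the single-sphere strains. We evaluate this projection with one trial field, built from the two-sphere problem. The error terms are sums over chains of at most five points and are controlled by one elementary lemma. No Stokes problem with three spheres is needed.
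\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This article concerns the mean speed at which a dilute random suspension of rigid spheres falls through a viscous fluid. Each sphere generates a flow that decays only like $|x|^{2-d}$, so the effects of distant spheres cannot simply be added up. Batchelor~\cite{Bat} found in 1972 how to extract a finite pair correction from the divergent sum. His formula was first proved by Duerinckx and Gloria~\cite[Theorem~1.4]{DG}, through a third-order cluster expansion whose terms are renormalized by a diagrammatic decomposition of many-body flows.

We show that this theorem follows, with a better error bound, from the Pythagorean identity in a space of stationary fields and an estimate on sums over the point process; see Theorem~\ref{th:main}. To keep the proof independent of~\cite{DG}, we also construct the infinite-volume flow; see Theorem~\ref{th:wp}.

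\subsection{Model and main results}
We adopt the setting of~\cite{DG}. Let $d>2$, write $B_r(x)$ for the open ball of radius $r$ centered at $x$, and set $B_r:=B_r(0)$, $B(x):=B_1(x)$, $B:=B_1$, $Q:=[0,1)^d$, and $\langle x\rangle:=(1+|x|^2)^{1/2}$.

\introheading{Particle statistics}
Let $\Pc$ be a stationary ergodic point process on $\R^d$ with intensity $\lambda>0$. We assume that its minimal distance, which is deterministic by ergodicity, satisfies
\[\ell:=\inf\{|x-y|:x,y\in\Pc,\ x\ne y\}\ge2(1+\delta)\qquad\text{for some $\delta>0$}.\]
The particles occupy $\Ic:=\bigcup_{x\in\Pc}B(x)$. The $k$-point densities $f_k$ and the correlation functions $h_k$ are the symmetric translation-invariant functions defined by
\begin{equation}\label{eq:fk}
\E\bigg[\sum_{x_1,\ldots,x_k\in\Pc}^{\ne}\zeta(x_1,\ldots,x_k)\bigg]=\int\zeta f_k,\qquad
f_k=\sum_\rho h_\rho,\qquad h_\rho:=\prod_{I\in\rho}h_{\sharp I}\big((x_i)_{i\in I}\big).
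\end{equation}
Here $\zeta$ is bounded with compact support, the first sum is over distinct points, and $\rho$ ranges over the partitions of $\{1,\ldots,k\}$. In particular $h_1=\lambda$ and $h_2=f_2-\lambda^2$. Diluteness is measured by the $k$-point intensities
\[\lambda_k:=\sup_{x_1,\ldots,x_k}\fint_{B_\ell(x_1)\times\cdots\times B_\ell(x_k)}f_k.\]

\introheading{Fluid equations}
Given a set $X$ of centers and a gravity vector $e\in\R^d$, the sedimentation problem reads
\begin{equation}\label{eq:stokes}
\left\{\begin{array}{ll}
-\triangle u+\nabla p=0,\quad\Div u=0,&\text{outside $\bigcup_{x\in X}B(x)$},\\[1mm]
\D u=0,&\text{in $\bigcup_{x\in X}B(x)$},\\[1mm]
e|B|+\int_{\partial B(x)}\sigma(u,p)\nu=0,&\text{for $x\in X$},\\[1mm]
\int_{\partial B(x)}\Theta(\cdot-x)\cdot\sigma(u,p)\nu=0,&\text{for $x\in X$ and $\Theta$ skew-symmetric},
\end{array}\right.
\end{equation}
where the \emph{strain} $\D u$ is the symmetric part of $\nabla u$, $\sigma(u,p):=2\D u-p\Id$, and $\nu$ is the outer normal to the balls. By a \emph{test field} we mean a compactly supported divergence-free $v\in H^1(\R^d)^d$. We use the standard weak form of~\eqref{eq:stokes}: the field $u\in H^1_\loc(\R^d)^d$ is divergence-free, its strain vanishes in the balls, and
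\begin{equation}\label{eq:weak}
2\int_{\R^d}\D u:\D v=\sum_{x\in X}e\cdot\int_{B(x)}v
\end{equation}
for all test fields $v$ whose strain vanishes in the balls. For $X=\{x\}$ and $X=\{x,y\}$, we write $\varphi_e^x$ and $\varphi_e^{x,y}$ for the unique decaying solutions, and $\pi_e^x$ for the pressure of the former. We set $U_e(y):=\fint_B\varphi_e^{0,y}$.

\introheading{Main results}
The first statement is the well-posedness part of~\cite[Theorem~1.1]{DG}. It defines the quantity to be expanded, and is proved in Section~\ref{sec:infinite}.

\begin{theor}\label{th:wp}
Assume that $|h_2(0,y)|\le C\langle y\rangle^{-2-\beta}$ for some $C,\beta>0$. For each $e\in\R^d$, there is a unique $u_e\in L^2(\Omega;H^1_\loc(\R^d)^d)$ that solves~\eqref{eq:stokes} with $X=\Pc$ almost surely, has a stationary, centered, square-integrable gradient, and satisfies $\int_Bu_e=0$.
\end{theor}

The \emph{infinite-volume mean settling speed} is the symmetric matrix $\bar V_\infty$ given by
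\[e\cdot\bar V_\infty e:=\frac1{\lambda|B|}\E\big[|\nabla u_e|^2\big].\]
Our main result, proved in Section~\ref{sec:dilute}, is its dilute expansion.

\begin{theor}\label{th:main}
Let $C_0,\beta>0$ and $\theta:=\frac\beta{2+\beta}$. Assume that
\begin{equation}\label{eq:hyp}
|h_k(x_1,\ldots,x_k)|\le C_0\min_{i\ne j}\omega_k(x_i-x_j)\qquad\text{for $2\le k\le6$},
\end{equation}
with one of the following two choices:
\[\textup{(i)}\quad\omega_k(b):=\min\{\lambda_k,\langle b\rangle^{-2-\beta}\},\qquad\qquad\textup{(ii)}\quad\omega_k(b):=\lambda_k\langle b\rangle^{-2-\beta}.\]
Then
\[\bar V_\infty=V_S\Id+\bar V_\infty^{(2)}+E_\infty,\qquad\text{where}\quad V_Se:=\fint_B\varphi_e^0=\frac{d-1}{d^2(d-2)}e,\]
and where the symmetric matrix $\bar V_\infty^{(2)}$ is given by the absolutely convergent integrals
\begin{multline}\label{eq:batchelor}
e\cdot\bar V_\infty^{(2)}e:=\frac1\lambda\int_{\R^d}\bigg(e\cdot\big(U_e(y)-V_Se\big)+\frac1{|B|}\int_{\partial B}\varphi_e^y\cdot\sigma(\varphi_e^0,\pi_e^0)\nu\bigg)f_2(0,y)\,dy\\
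-\frac1\lambda\int_{\R^d}\bigg(\frac1{|B|}\int_{\partial B}\varphi_e^y\cdot\sigma(\varphi_e^0,\pi_e^0)\nu\bigg)h_2(0,y)\,dy.
\end{multline}
With constants depending only on $d,\delta,\beta,C_0$, we have
\begin{align*}
|\bar V_\infty^{(2)}|&\lesssim\tfrac1\lambda\lambda_2^\theta,&|E_\infty|&\lesssim\tfrac1\lambda\lambda_6^{\theta/2}&&\text{in case \textup{(i)}},\\
|\bar V_\infty^{(2)}|&\lesssim\tfrac1\lambda\lambda_2,&|E_\infty|&\lesssim\tfrac1\lambda\lambda_3&&\text{in case \textup{(ii)}}.
\end{align*}
\end{theor}

\begin{rem}[Comparison of the error bounds]
In~\cite[Theorem~1.4]{DG}, condition~\eqref{eq:hyp} is assumed for $2\le k\le8$, and $\lambda|E_\infty|$ is bounded by $\lambda_5^{1/2}+\lambda_6^{\theta/2}$ in case~(i) and by $\lambda_5^{1/2}$ in case~(ii). Since $\lambda_3\le\lambda_6^{1/2}\lesssim\lambda_5^{1/2}$ by~\eqref{eq:lambda} below, Theorem~\ref{th:main} contains that result. It also contains the sharper bounds announced in~\cite[Remark~1.5]{DG}, for which an expansion to fourth order is proposed there. In case~(ii) with $\lambda_3\lesssim\lambda^3$, we get $|E_\infty|\lesssim\lambda^2$.
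\end{rem}

The identification of $\bar V_\infty$ with a relative particle velocity, in the whole space and in large containers, is a separate matter. It is settled in~\cite[Theorems~1.1 and~1.2]{DG}, and we neither use nor reprove it.

\subsection{Projection and screening}
Let $\Hc$ be the Hilbert space of stationary incompressible strain fields, and let $\Rc$ be the subspace of those that vanish in $\Ic$. The sum $S=\sum_{x\in\Pc}\D\varphi_e^x$ makes sense in $\Hc$. It balances the weight of the particles, but fails to vanish inside them. The true strain $\D u_e$ is its orthogonal projection onto $\Rc$, so that
\[\lambda|B|\,e\cdot\bar V_\infty e=\|S\|^2-\dist(S,\Rc)^2.\]
The first term is explicit: it gives exactly $V_S$ and the second integral in~\eqref{eq:batchelor}. The second term depends only on the restriction of $S$ to $\Ic$.

To compute it, we apply a stress $\tau$ inside the particles and subtract from $S$ the strain that it generates in pure fluid. The resulting field $A$ has the same projection onto $\Rc$ as $S$, whence
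\[\dist(S,\Rc)^2=(S,\tau)+(A,\tau)+\dist(A,\Rc)^2.\]
We choose $\tau$ as the sum, over all pairs of particles, of the stresses that would make each pair rigid if it were alone. Then $(S,\tau)$ gives the first integral in~\eqref{eq:batchelor}, up to terms with three distinct particles, and only such terms remain in $A|_\Ic$.

Every error term is thus a sum, over chains of at most five points, of a product of kernels that each depend on a single increment of the chain. These kernels are not integrable. We therefore truncate the Stokeslet, keeping it divergence-free and unchanged near the origin. The only cancellation then needed is that the gradient of a compactly supported function has integral zero.

\subsection{Relation to the literature}
The closest works are~\cite{DG}, for the result, and G\'erard-Varet's derivation~\cite{GV} of the Batchelor--Green formula for the effective viscosity, for the method.

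\medskip\noindent{\it Infinite-volume settling speed.}
Constructions under stronger mixing assumptions were given in~\cite{Glo,DG-sed} before~\cite{DG}. For the scalar model, it is pointed out in~\cite[Section~1.2]{DG} that the renormalized field is a projection of its linear approximation. The dilute expansion there does not start from this fact, but from a massive, weakly compressible approximation of the suspension. For finitely many particles, the use of orthogonal projections goes back to Luke~\cite{Luke89}; see also H\"ofer~\cite{Hof}. Surface forces compensated by a diffuse counterforce are used by Hillairet and H\"ofer~\cite{HH} for well-separated particles.

\medskip\noindent{\it Variational bounds.}
Neglecting $\dist(S,\Rc)$ is the variational approximation of Rotne and Prager~\cite{RP}. It was applied to sedimentation by Brady and Durlofsky~\cite{BD}, and upper bounds on the settling speed are derived in~\cite{Luke93,Mar,GTR}. Trial stresses supported in the inclusions are the polarization fields of Hashin and Shtrikman~\cite{HS}.

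\medskip\noindent{\it Dilute expansions.}
In~\cite{GV}, the flow is approximated by one- and two-particle clusters, the error is bounded by the strain left inside the particles, and the latter is estimated by means of correlations up to order five. We follow this scheme, in a problem with longer-range interactions. The idea of first integrating exactly along those edges of a diagram that no correlation bridges comes from~\cite{DG-Ein} and~\cite[Sections~4.5--4.6]{DG}. What we add is a formulation in which all errors are products of two-point kernels, and a single estimate for such products (Lemma~\ref{lem:chain}). Together they replace the reflection blocks, the Green function estimates in the presence of inclusions, the enumeration of diagrams, and the buckling argument of~\cite{DG}.

\section{Infinite-volume mean settling speed}\label{sec:infinite}

In this section we prove Theorem~\ref{th:wp} and represent the solution as a projection. From now on we fix a unit vector $e$ and omit it from the notation. For fields of symmetric matrices we set $(Y,Z)_O:=2\int_OY:Z$, with norm $\|\cdot\|_O$, and we drop the subscript when $O=\R^d$. We write $B_+:=B_{1+\delta}$.

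We rely on three classical facts.
\begin{enumerate}[---]
\item \emph{Korn's inequality:} $\|v\|_{H^1(B)}\lesssim\|\D v\|_B$ if $v$ is orthogonal in $L^2(B)$ to rigid motions.
\item \emph{Bogovskii's theorem} \cite[Section~III.3]{Gal}: on a bounded Lipschitz domain $O$, the map $\Div:H^1_0(O)^d\to\{g\in L^2(O):\int_Og=0\}$ has a bounded linear right inverse.
\item \emph{Mean ergodic theorem:} if $Y$ is stationary and square-integrable, and if $\eta\in C^\infty_c(\R^d)$ has integral one, then $L^{-d}\eta(\frac\cdot L)*Y\to\E[Y]$ in $L^2(\Omega)$ as $L\uparrow\infty$.
\end{enumerate}
We also use the elementary bound, valid for $d>2$,
\begin{equation}\label{eq:conv}
\int_{\R^d}\langle x\rangle^{1-d}\langle x-y\rangle^{1-d}dx\lesssim\langle y\rangle^{2-d}.
\end{equation}

\subsection{The screened Stokeslet}
Let $\Phi$ be the multiple of $|x|^{4-d}$, or of $\log|x|$ if $d=4$, that solves $-\triangle^2\Phi=\delta_0$. The Stokeslet is $\Gc=(\Id\triangle-\nabla^2)\Phi$. Fix a radial $\chi\in C^\infty_c(B_2)$ with $\chi=1$ in $B$. Then $-\triangle^2(\chi\Phi)=\delta_0-\eta$ for a radial $\eta\in C^\infty_c(B_2)$ with $\int\eta=1$. For $L\ge3$, set
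\[\Gc_1:=(\Id\triangle-\nabla^2)(\chi\Phi),\qquad\Gc_L:=L^{2-d}\Gc_1(\tfrac\cdot L),\qquad\eta_L:=L^{-d}\eta(\tfrac\cdot L).\]
We also allow $L=\infty$, with $\Gc_\infty:=\Gc$ and $\eta_\infty:=0$, and we omit this index. The matrix $\Gc_L$ is symmetric, even, divergence-free, supported in $B_{2L}$, and equal to $\Gc$ in $B_L$. Moreover,
\begin{equation}\label{eq:GL}
|\nabla^j\Gc_L(x)|\lesssim_j|x|^{2-d-j},\qquad\widehat\Gc_L(\xi)=\frac{1-\widehat\eta_L(\xi)}{|\xi|^2}\Big(\Id-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\end{equation}
In particular, $\Gc_L*(-\triangle v)=v-\eta_L*v$ for divergence-free $v\in\dot H^1(\R^d)^d$. For finite $L$, this holds for all divergence-free $v\in H^1_\loc(\R^d)^d$, because $-\triangle\Gc_L-(\delta_0-\eta_L)\Id$ is the Hessian of a compactly supported function.

The strain generated by a stress $\tau$ is
\[\Gamma_L\tau:=\D\big(\Gc_L*(-2\Div\tau)\big).\]
By~\eqref{eq:GL}, $\Gamma$ is the orthogonal projection of $L^2(\R^d)$ onto the strains of divergence-free $\dot H^1$ fields, and $\Gamma_L\tau=\Gamma\tau-\eta_L*\Gamma\tau$. Hence $\Gamma_L$ is self-adjoint and bounded on $L^2(\R^d)$, uniformly in $L$. For finite $L$ it has finite range, so it acts on $L^2_\loc(\R^d)$, and
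\begin{equation}\label{eq:reproduce}
\Gamma_L\D v=\D v-\eta_L*\D v\qquad\text{for all divergence-free $v\in H^1_\loc(\R^d)^d$}.
\end{equation}

Next, let $\delta_{\partial B(x)}$ be the surface measure on $\partial B(x)$, and set $\varphi^x_L:=\Gc_L*(\frac ed\delta_{\partial B(x)})$. As recalled in Appendix~\ref{app}, for $L=\infty$ this is the single-particle flow $\varphi^x$, and its traction on $\partial B(x)$ equals $-\frac ed$. Together with~\eqref{eq:GL}, the formulas there give
\begin{equation}\label{eq:phiL}
\varphi_L^0=\varphi^0\ \text{ in $B_{L-1}$},\qquad\D\varphi^0_L=0\ \text{ in $B$},\qquad|\D\varphi_L^0(x)|\lesssim\langle x\rangle^{1-d}.
\end{equation}
For divergence-free $v\in\dot H^1(\R^d)^d$, an integration by parts yields
\begin{equation}\label{eq:phi-weak}
(\D\varphi_L^x,\D v)=\frac ed\cdot\int_{\partial B(x)}(v-\eta_L*v).
\end{equation}
Note that $\frac1d\int_{\partial B(x)}v=\int_{B(x)}v$ if $v$ is a rigid motion in $B(x)$. Finally, we set
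\begin{equation}\label{eq:m}
m(y):=(\D\varphi^0,\D\varphi^y)=\frac ed\cdot\int_{\partial B}\varphi^y=-\int_{\partial B}\varphi^y\cdot\sigma(\varphi^0,\pi^0)\nu,
\end{equation}
so that $m(0)=|B|V_S$ and $|m(y)|\lesssim\langle y\rangle^{2-d}$.

\subsection{Spaces of strain fields}
By Korn's inequality, the space
\[\Hc_B:=\{\D v:v\in H^1(B)^d,\ \Div v=0\}\]
is closed in $L^2(B)$. We extend its elements by zero outside $B$. The following extension property is standard.

\begin{lem}\label{lem:ext}
There is a bounded linear operator $M:L^2(B)\to L^2(B_+)$, with values in the strains of divergence-free $H^1_0(B_+)^d$ fields, such that $M\tau=\tau$ in $B$ for all $\tau\in\Hc_B$.
\end{lem}

\begin{proof}
Set $M=0$ on $\Hc_B^\perp$. For $\tau\in\Hc_B$, write $\tau=\D v$ with $v$ orthogonal to rigid motions, so that $\|v\|_{H^1(B)}\lesssim\|\tau\|_B$. Extend $v$ to $\tilde v\in H^1_0(B_+)^d$ by a bounded linear operator. As $\Div\tilde v$ vanishes in $B$, it has integral zero on the annulus $B_+\setminus\overline B$. Bogovskii's theorem provides $w\in H^1_0(B_+\setminus\overline B)^d$ with $\Div w=\Div\tilde v$, and we set $M\tau:=\D(\tilde v-w)$.
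\end{proof}

Let $\Lb$ be the Hilbert space of stationary square-integrable fields of symmetric matrices, with scalar product $(Y,Z)_\Omega:=2\E[Y:Z]$. The balls $x+B_+$, $x\in\Pc$, are disjoint, so stationarity gives
\begin{equation}\label{eq:campbell}
(\mathds1_{\Pc+O}Y,Z)_\Omega=\E\bigg[\sum_{x\in\Pc\cap Q}(Y,Z)_{x+O}\bigg]\qquad\text{for $O=B$ and $O=B_+$}.
\end{equation}
Let $\Uc$ be the space of divergence-free $u\in L^2(\Omega;H^1_\loc(\R^d)^d)$ with stationary, centered, square-integrable gradient, and set
\[\Hc:=\{\D u:u\in\Uc\},\qquad\Rc:=\{Y\in\Hc:Y=0\text{ in $\Ic$}\}.\]
For $u\in\Uc$ we have
\begin{equation}\label{eq:korn}
\|\D u\|_\Omega^2=\E\big[|\nabla u|^2\big].
\end{equation}
Indeed, this holds for the stationary field $u-\eta_L*u$ by integration by parts, and $\eta_L*\nabla u\to0$ by the ergodic theorem. Hence $\D u$ determines $\nabla u$, and by Poincar\'e's inequality $\Hc$ and $\Rc$ are closed in $\Lb$. We denote the orthogonal projections onto them by $\Pi_\Hc$ and $\Pi_\Rc$.

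\begin{lem}\label{lem:proj}
Let $Y\in\Lb$.
\begin{enumerate}[\upshape(a)]
\item We have $\Gamma_LY\to\Pi_\Hc Y$ in $\Lb$ as $L\uparrow\infty$.
\item If $Y\in\Hc$, then $\dist(Y,\Rc)\lesssim\|\mathds1_\Ic Y\|_\Omega$.
\item We have $Y\perp\Rc$ if and only if, almost surely, $(Y,\D v)=0$ for all test fields $v$ with $\D v=0$ in $\Ic$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the three items in turn.

\step1 Proof of (a).\\
Let $L<\infty$. On $L^2(\R^d)$, the operator $\Gamma_L$ is bounded, self-adjoint, translation-invariant, and of finite range. Decomposing fields along the cubes $z+Q$, $z\in\Z^d$, and using stationarity, we see that it is also bounded and self-adjoint on $\Lb$. It maps $\Lb$ into $\Hc$, since $\Gc_L*\Div Y$ is stationary and divergence-free, and is square-integrable together with its gradient by~\eqref{eq:GL}. It therefore vanishes on $\Hc^\perp$, and~\eqref{eq:reproduce} gives
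\begin{equation}\label{eq:GammaL}
\Gamma_LY=\Pi_\Hc Y-\eta_L*\Pi_\Hc Y.
\end{equation}
As $\Pi_\Hc Y$ is centered, (a) follows from the ergodic theorem.

\step2 Proof of (b).\\
Define
\[TY:=Y-\sum_{x\in\Pc}M\big(Y(x+\cdot)|_B\big)(\cdot-x).\]
The summands have disjoint supports, and their sum is the strain of a stationary divergence-free field. By Lemma~\ref{lem:ext}, $T$ maps $\Hc$ into $\Rc$ and is the identity on $\Rc$. By~\eqref{eq:campbell}, $\|Y-TY\|_\Omega\lesssim\|\mathds1_\Ic Y\|_\Omega$, which proves~(b).

\step3 Proof of (c).\\
We first show the corresponding statement without particles: for $Z\in\Lb$,
\begin{equation}\label{eq:weyl}
Z\perp\Hc\quad\Longleftrightarrow\quad\text{almost surely, $(Z,\D v)=0$ for all test fields $v$}.
\end{equation}
For $\zeta\in C^\infty_c$, the field $\Gamma_L\zeta$ is the strain of a test field. The right-hand condition thus implies $\Gamma_LZ=0$ for all finite $L$, and $Z\perp\Hc$ by~(a). Conversely, if $Z\perp\Hc$, then $\Gamma_LZ=0$ by~\eqref{eq:GammaL}, and~\eqref{eq:reproduce} yields $(Z-\eta_L*Z,\D v)=0$ for all test fields $v$. Along a sequence $L\uparrow\infty$ we have $\eta_L*Z\to\E[Z]$ in $L^2_\loc(\R^d)$ almost surely. Since $(\E[Z],\D v)=0$, this proves~\eqref{eq:weyl}.

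Now $T$ maps $\Hc$ onto $\Rc$. For each configuration, it also maps the strains of test fields onto those of them that vanish in $\Ic$. Let $T^*$ be defined like $T$, with $M^*$ and $B_+$ in place of $M$ and $B$. It is the adjoint of $T$ in $L^2(\R^d)$, and also in $\Lb$ by~\eqref{eq:campbell}. Item~(c) is therefore~\eqref{eq:weyl} for $Z=T^*Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:wp}}
We first construct the sum $S$ of the single-particle strains, and then project it.

\step1 Proof that $S_L:=\sum_{x\in\Pc}\D\varphi_L^x$ converges in $\Hc$, as $L\uparrow\infty$, to a field $S$ with
\begin{equation}\label{eq:normS}
\|S\|_\Omega^2=\lambda|B|V_S+\int_{\R^d}m(y)h_2(0,y)\,dy.
\end{equation}
For finite $L$ the sum is locally finite, and $S_L\in\Hc$. If $g$ is bounded and compactly supported with $\int g=0$, then~\eqref{eq:fk} gives
\[\Big\|\sum_{x\in\Pc}g(\cdot-x)\Big\|_\Omega^2=\lambda(g,g)+\int_{\R^d}\big(g,g(\cdot-y)\big)h_2(0,y)\,dy,\]
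because the constant part $\lambda^2$ of $f_2$ contributes $2\lambda^2|\int g|^2=0$. We apply this to $g=\D\varphi^0_L-\D\varphi^0_{L'}$ and to $g=\D\varphi^0_L$. By~\eqref{eq:phiL}, \eqref{eq:conv}, and the integrability of $\langle y\rangle^{2-d}|h_2(0,y)|$, dominated convergence shows that $(S_L)_L$ is Cauchy and that~\eqref{eq:normS} holds.

\step2 Proof that $u\in\Uc$ solves~\eqref{eq:stokes} with $X=\Pc$ if and only if $\D u=\Pi_\Rc S$.\\
Every test field $v$ has integral zero. Hence $|\eta_L*v|\lesssim_vL^{-d-1}$, while the support of $\eta_L*v$ meets $O_v(L^d)$ particles. We sum~\eqref{eq:phi-weak} over $x\in\Pc$ and let $L\uparrow\infty$ along a sequence for which $S_L\to S$ in $L^2_\loc(\R^d)$ almost surely. This shows that, almost surely,
\[(S,\D v)=e\cdot\int_\Ic v\qquad\text{for all test fields $v$ with $\D v=0$ in $\Ic$}.\]
By~\eqref{eq:weak} and Lemma~\ref{lem:proj}(c), a field $u\in\Uc$ is thus a solution if and only if $\D u\in\Rc$ and $S-\D u\perp\Rc$. This is the claim. As $\D u$ and the condition $\int_Bu=0$ determine $u$, the theorem follows.\qed

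\medskip
Combining Step~2 with~\eqref{eq:korn} and~\eqref{eq:normS}, we obtain the exact formula
\begin{equation}\label{eq:exact}
\lambda|B|\,e\cdot\bar V_\infty e=\|\Pi_\Rc S\|_\Omega^2=\lambda|B|V_S+\int_{\R^d}m(y)h_2(0,y)\,dy-\dist(S,\Rc)^2.
\end{equation}

\section{Dilute expansion}\label{sec:dilute}

We now prove Theorem~\ref{th:main}, treating cases~(i) and~(ii) together.

\subsection{Reduction to a distance estimate}
We begin with two properties of the intensities (compare~\cite[Lemma~1.1]{DG-Ein}):
\begin{equation}\label{eq:lambda}
\lambda_6\lesssim\lambda_5\lesssim\ldots\lesssim\lambda_1=\lambda\lesssim1,\qquad\lambda_j\lambda_k\le\lambda_{j+k}\quad\text{for $j+k\le6$}.
\end{equation}
The first holds because a ball of radius $\ell\ge2$ contains at most $3^d$ points of $\Pc$. For the second, translate the last $k$ arguments of $f_{j+k}$ by a common vector tending to infinity. By~\eqref{eq:fk} and~\eqref{eq:hyp}, the result converges locally uniformly to $f_j\otimes f_k$, and it remains to average over balls.

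From~\eqref{eq:hyp} and~\eqref{eq:lambda} we deduce, for $2\le k\le5$ and every partition $\rho$ of $\{1,\ldots,k\}$,
\begin{equation}\label{eq:hrho}
|h_\rho|\lesssim\omega_k(x_i-x_j)\qquad\text{whenever $i,j$ lie in the same block of $\rho$}.
\end{equation}
This includes $i=j$, since $\omega_k(0)\simeq\lambda_k$. In particular $f_k\lesssim\lambda_k$. Errors will be measured by
\[\eps_{k,l}:=\sum_{b\in\Z^d}\omega_k(b)\langle b\rangle^{2-d}\log^l(2+|b|),\qquad0\le l\le2.\]
Note that $\lambda_k\lesssim\eps_{k,l}$ and $\eps_{k+1,l}\lesssim\eps_{k,l}\lesssim\eps_{k,2}$. Splitting the sum at $|b|=\lambda_k^{-1/(2+\beta)}$ in case~(i), we find
\begin{equation}\label{eq:eps}
\eps_{k,l}\lesssim\lambda_k^\theta\log^l(2+\lambda_k^{-1})\quad\text{in case (i)},\qquad\eps_{k,l}\lesssim\lambda_k\quad\text{in case (ii)}.
\end{equation}

Set $\kappa(y):=m(y)-|B|\,e\cdot(U_e(y)-V_Se)$ for $|y|\ge2(1+\delta)$, and recall that $f_2(0,y)$ vanishes for other $y$. By~\eqref{eq:m}, formula~\eqref{eq:batchelor} reads
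\begin{equation}\label{eq:V2}
\lambda|B|\,e\cdot\bar V^{(2)}_\infty e=\int_{\R^d}m(y)h_2(0,y)\,dy-\int_{\R^d}\kappa(y)f_2(0,y)\,dy.
\end{equation}
In view of~\eqref{eq:exact}, the theorem comes down to the following estimate.

\begin{prop}\label{prop:dist}
We have $|\kappa(y)|\lesssim\langle y\rangle^{2-2d}$ and
\begin{equation}\label{eq:dist}
\Big|\dist(S,\Rc)^2-\int_{\R^d}\kappa(y)f_2(0,y)\,dy\Big|\lesssim\eps_{3,0}+\min\{\lambda_2,\eps_{4,2}\}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By the decay of $m$ and $\kappa$, both integrals in~\eqref{eq:V2} converge absolutely and are $O(\eps_{2,0})$. With~\eqref{eq:eps}, this gives the bounds on $\bar V_\infty^{(2)}$. By~\eqref{eq:exact} and~\eqref{eq:V2}, the left-hand side of~\eqref{eq:dist} equals $\lambda|B||e\cdot E_\infty e|$. In case~(ii), the right-hand side is $O(\lambda_3)$. In case~(i), we have $\eps_{3,0}\lesssim\lambda_3^\theta\le\lambda_6^{\theta/2}$ and
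\[\min\{\lambda_2,\eps_{4,2}\}\le\lambda_2^{\theta/2}\eps_{4,2}^{1-\theta/2}\lesssim(\lambda_2\lambda_4)^{\theta/2}\le\lambda_6^{\theta/2},\]
where the logarithm in~\eqref{eq:eps} is absorbed because $1-\frac\theta2>\frac12$. As $E_\infty$ is symmetric and the unit vector $e$ is arbitrary, the proof is complete.
\end{proof}

Proposition~\ref{prop:dist} is proved in Section~\ref{sec:trial}, after a deterministic lemma on two particles and a probabilistic lemma on chains.

\subsection{The two-particle problem}
For $a\in\R^d$ and $3\le L,N\le\infty$, define $s_N(a)\in\Hc_B$ and the operator $K_L(a)$ on $\Hc_B$ by
\[s_N(a):=\D\varphi_N^a|_B,\qquad K_L(a)\tau:=(\Gamma_L\tau)(\cdot-a)|_B.\]
These are the strains created in $B$ by a particle settling at $a$ and by a stress $\tau$ placed in $B(a)$. Integrals of $K_L$ are understood in the strong sense.

\begin{lem}\label{lem:pair}
There is a unique function $t_N:\R^d\to\Hc_B$ that vanishes for $|a|<2(1+\delta)$ and satisfies
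\begin{equation}\label{eq:pair}
K(0)t_N(a)+K(a)t_N(-a)=s_N(a)\qquad\text{for $|a|\ge2(1+\delta)$}.
\end{equation}
Uniformly in $L$ and $N$,
\begin{equation}\label{eq:decay}
\|s_N(a)\|_B+\|t_N(a)\|_B\lesssim\langle a\rangle^{1-d},\qquad\|K_L(a)\|_{\Hc_B\to\Hc_B}\lesssim\langle a\rangle^{-d}.
\end{equation}
For finite $L$ and $N$, the three kernels have compact support, and
\begin{equation}\label{eq:cancel}
\int_{\R^d}s_N=0,\qquad\int_{\R^d}K_L=0,\qquad\Big\|\int_{\R^d}t_N\Big\|_B\lesssim1.
\end{equation}
Finally, $\kappa(a)=(s(-a),t(-a))_B$ for $|a|\ge2(1+\delta)$.
\end{lem}

Since $\Gc_L=\Gc$ in $B_L$, we have $K_L(a)=K(a)$ for $|a|\le L-2$. Likewise, $s_N(a)=s(a)$ and $t_N(a)=t(a)$ for $|a|\le N-2$.

\begin{proof}
The bound on $s_N$ is~\eqref{eq:phiL}. The bound on $K_L$ follows from~\eqref{eq:GL} if $|a|\ge3$, and from the $L^2$-boundedness of $\Gamma_L$ otherwise. For finite $L,N$, the fields $\D\varphi^0_N$ and $\Gamma_L\tau$ are strains of compactly supported fields, which gives the two identities in~\eqref{eq:cancel}.

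\step1 Construction of $t_N$.\\
Let $|a|\ge2(1+\delta)$. Given $\tau_1,\tau_2\in\Hc_B$, set $\tau:=\tau_1+\tau_2(\cdot-a)$ and $\zeta:=M\tau_1+(M\tau_2)(\cdot-a)$. Then $\Gamma\zeta=\zeta$, and $\zeta=\tau$ in $B\cup B(a)$, so that
\[\|\tau\|^2=(\tau,\zeta)=(\Gamma\tau,\zeta)\lesssim\|\Gamma\tau\|\|\tau\|.\]
Hence $(\tau,\Gamma\tau)=\|\Gamma\tau\|^2\gtrsim\|\tau_1\|_B^2+\|\tau_2\|_B^2$. This says that the self-adjoint operator
\[\begin{pmatrix}K(0)&K(a)\\K(-a)&K(0)\end{pmatrix}\]
on $\Hc_B\times\Hc_B$ is coercive, uniformly in $a$. In particular $K(0)$ is invertible. We define $(t_N(a),t_N(-a))$ as the preimage of $(s_N(a),s_N(-a))$ under this operator, which is consistent under $a\mapsto-a$. This gives~\eqref{eq:pair}, \eqref{eq:decay}, and the compactness of the support for finite $N$. Integrating~\eqref{eq:pair} and using $\int s_N=0$, we get
\[K(0)\int_{\R^d}t_N=-\int_{|a|<2(1+\delta)}s_N(a)\,da-\int_{\R^d}K(a)t_N(-a)\,da.\]
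The right-hand side is bounded by~\eqref{eq:decay}, which completes the proof of~\eqref{eq:cancel}.

\step2 Identification of $\kappa$.\\
Take $\tau:=t(a)+t(-a)(\cdot-a)$ and $w:=\Gc*(-2\Div\tau)$, so that $\D w=\Gamma\tau$. By~\eqref{eq:pair} at $a$ and $-a$, the strain of $\varphi^0+\varphi^a-w$ vanishes in $B\cup B(a)$. If $v$ is a test field with the same property, then $(\D w,\D v)=(\tau,\D v)=0$. By~\eqref{eq:phi-weak}, the decaying field $\varphi^0+\varphi^a-w$ thus satisfies~\eqref{eq:weak} with $X=\{0,a\}$, and so equals $\varphi^{0,a}$. Using~\eqref{eq:phi-weak} again, we conclude that
\[|B|\,e\cdot U_e(a)=(\D\varphi^0,\D\varphi^{0,a})=|B|V_S+m(a)-(\D\varphi^0,\tau).\]
Since $\D\varphi^0=0$ in $B$, we have $(\D\varphi^0,\tau)=(s(-a),t(-a))_B$, as required.
\end{proof}

\subsection{Sums over chains}
A \emph{chain} is a tuple $(x_0,\ldots,x_n)\in\Pc^{n+1}$. Its \emph{pattern} records which entries coincide, and its \emph{increments} are $a_i:=x_i-x_{i-1}$, $1\le i\le n$.

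\begin{lem}\label{lem:chain}
Let $2\le n\le4$, and set $\gamma_1=\gamma_n=1$ and $\gamma_i=0$ for $1<i<n$. Let $F:(\R^d)^n\to\R$ be a compactly supported Borel function. Assume that for every $J\subset\{1,\ldots,n\}$, including $J=\varnothing$, and for all values of $(a_i)_{i\notin J}$,
\begin{equation}\label{eq:F}
\Big|\int F(a_1,\ldots,a_n)\prod_{i\in J}da_i\Big|\le\prod_{i\notin J}\langle a_i\rangle^{\gamma_i-d}.
\end{equation}
Fix $0\le r\le n$ and a pattern with $k\ge2$ distinct points. Then, summing over the chains with this pattern,
\[\bigg|\E\bigg[\sum_{(x_0,\ldots,x_n)}\mathds1_Q(x_r)F(a_1,\ldots,a_n)\bigg]\bigg|\lesssim\eps_{k,n-2}.\]
\end{lem}

\begin{proof}
By~\eqref{eq:fk} and translation invariance, the expectation equals $\sum_\rho\int Fh_\rho$, where we set $x_0=0$ and integrate over the other $k-1$ distinct points. As coordinates we take the $k-1$ increments $a_i$ for which the pattern makes $x_i$ distinct from $x_0,\ldots,x_{i-1}$. This change of variables has Jacobian one. Fix the partition $\rho$ of the $k$ points. We write $p\sim q$ if $x_p$ and $x_q$ lie in the same block, which includes the case when they coincide.

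\step1 Integration of the free increments.\\
Call $i\in\{1,\ldots,n\}$ \emph{free} if there is no pair $p\sim q$ with $p<i\le q$, and let $J$ be the set of free indices. If $i$ is free, then $a_i$ is one of the coordinates. Varying it translates $x_i,\ldots,x_n$ together and leaves $x_0,\ldots,x_{i-1}$ fixed, so it changes neither $h_\rho$ nor any other increment. We may therefore integrate first over $(a_i)_{i\in J}$ and apply~\eqref{eq:F}.

If all indices are free, then $h_\rho=\lambda^k$ and $|\int Fh_\rho|\le\lambda^k\lesssim\eps_{k,n-2}$. Otherwise, we split the remaining integral into the pieces $\{a_i\in b_i+Q\text{ for all $i\notin J$}\}$, with $b_i\in\Z^d$. Each piece has measure at most one. If $p<q$ and $p\sim q$, then none of $p+1,\ldots,q$ is free, and $x_q-x_p=a_{p+1}+\ldots+a_q$. Since $\omega_k$ and $\langle\cdot\rangle$ change by bounded factors under bounded shifts, \eqref{eq:hrho} yields
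\begin{equation}\label{eq:lattice}
\Big|\int Fh_\rho\Big|\lesssim\sum_{(b_i)_{i\notin J}}\Big(\prod_{i\notin J}\langle b_i\rangle^{\gamma_i-d}\Big)\min_{p<q,\ p\sim q}\omega_k(b_{p+1}+\ldots+b_q).
\end{equation}

\step2 Summation over the longest increment.\\
Fix $j\notin J$ and $R\in\{1,2,4,\ldots\}$, and consider the terms of~\eqref{eq:lattice} with
\[R\le\langle b_j\rangle=\max_{i\notin J}\langle b_i\rangle<2R.\]
As $j$ is not free, we can choose $p\sim q$ with $p<j\le q$. We bound the minimum by the term of this pair, bound $\langle b_j\rangle^{\gamma_j-d}$ by $R^{\gamma_j-d}$, and replace the summation variable $b_j$ by $b:=b_{p+1}+\ldots+b_q$, which satisfies $|b|\le8R$. For every other $i\notin J$, the sum of $\langle b_i\rangle^{\gamma_i-d}$ over $|b_i|\le2R$ is $O(R)$ if $\gamma_i=1$, and $O(\log(2R))$ if $\gamma_i=0$. The terms under consideration thus add up to at most a constant times
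\[R^{2-d}\log^{n-2}(2R)\sum_{|b|\le8R}\omega_k(b).\]
Since $d>2$, the sum of $R^{2-d}\log^{n-2}(2R)$ over dyadic $R\ge\max\{1,|b|/8\}$ is bounded by a constant times $\langle b\rangle^{2-d}\log^{n-2}(2+|b|)$. Summing over $R$, $j$, and $\rho$ gives the result.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dist}}\label{sec:trial}
The bound on $\kappa$ follows from Lemma~\ref{lem:pair}. We shall prove that, uniformly in $3\le N<\infty$,
\begin{equation}\label{eq:goal}
\big|\dist(S_N,\Rc)^2-I_N\big|\lesssim\eps_{3,0}+\min\{\lambda_2,\eps_{4,2}\},
\end{equation}
where
\[I_N:=\int_{\R^d}(s_N(y),t_N(y))_B\,f_2(0,y)\,dy.\]
This implies~\eqref{eq:dist} as $N\uparrow\infty$. Indeed, $S_N\to S$ in $\Lb$, and $I_N\to\int\kappa(y)f_2(0,y)\,dy$ by Lemma~\ref{lem:pair}, dominated convergence, and the evenness of $f_2(0,\cdot)$.

\step1 The trial field.\\
Define $\tau\in\Lb$ by $\tau=0$ outside $\Ic$ and
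\[\tau(x+\cdot)|_B:=\sum_{y\in\Pc\setminus\{x\}}t_N(y-x)\qquad\text{for $x\in\Pc$},\]
where the number of nonzero terms is bounded. Set $A:=S_N-\Pi_\Hc\tau\in\Hc$. Since $\tau$ is supported in $\Ic$, it is orthogonal to $\Rc$, and thus $\Pi_\Rc A=\Pi_\Rc S_N$. Consequently,
\begin{align*}
\|S_N\|_\Omega^2-\dist(S_N,\Rc)^2+\dist(A,\Rc)^2&=\|A\|_\Omega^2=(A,S_N-\tau)_\Omega\\
&=\|S_N\|_\Omega^2-(S_N,\tau)_\Omega-(A,\tau)_\Omega.
\end{align*}
By Lemma~\ref{lem:proj}(a), $A$ is the limit in $\Lb$ of $A_L:=S_N-\Gamma_L\tau$. With Lemma~\ref{lem:proj}(b), we infer
\begin{equation}\label{eq:key}
\big|\dist(S_N,\Rc)^2-(S_N,\tau)_\Omega\big|\lesssim\lim_{L\uparrow\infty}\Big(|(A_L,\tau)_\Omega|+\|\mathds1_\Ic A_L\|_\Omega^2\Big).
\end{equation}

\step2 The strain left in the particles.\\
Let $L<\infty$ be so large that $K_L(\pm a)=K(\pm a)$ on the support of $t_N$. For $x\in\Pc$, with all sums running over $\Pc$, we have
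\[S_N(x+\cdot)|_B=\sum_{y\ne x}s_N(y-x),\qquad(\Gamma_L\tau)(x+\cdot)|_B=\sum_y\sum_{z\ne y}K_L(y-x)t_N(z-y).\]
In the double sum, the terms with $y=x$ or $z=x$ add up to
\[\sum_{y\ne x}\big(K(0)t_N(y-x)+K(y-x)t_N(x-y)\big),\]
which equals $S_N(x+\cdot)|_B$ by~\eqref{eq:pair}. Therefore
\begin{equation}\label{eq:residual}
A_L(x+\cdot)|_B=-\sum_{y,z\in\Pc\setminus\{x\}}^{\ne}K_L(y-x)t_N(z-y).
\end{equation}

By~\eqref{eq:campbell}, the quantities $(S_N,\tau)_\Omega$, $(A_L,\tau)_\Omega$, and $\|\mathds1_\Ic A_L\|_\Omega^2$ are now expectations of sums over chains with $x\in Q$. The summands are multilinear in the kernels, with one kernel per increment: $s_N$ or $t_N$ at the two ends, and $K_L$ in between. By~\eqref{eq:decay} and~\eqref{eq:cancel}, they satisfy~\eqref{eq:F} up to a constant independent of $L$ and $N$.

\step3 Proof that
\begin{equation}\label{eq:first}
|(S_N,\tau)_\Omega-I_N|\lesssim\eps_{3,0},\qquad\dist(S_N,\Rc)^2+|I_N|\lesssim\lambda_2+\eps_{3,0}.
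\end{equation}
The product $(S_N,\tau)_\Omega$ is the expected sum of $(s_N(w-x),t_N(y-x))_B$ over chains $(w,x,y)$ with $w,y\ne x$. Those with $w=y$ contribute exactly $I_N$, and the others $O(\eps_{3,0})$ by Lemma~\ref{lem:chain}. Moreover, $|I_N|\lesssim\lambda_2$ by~\eqref{eq:decay}. The same argument with $s_N$ in place of $t_N$ gives $\|\mathds1_\Ic S_N\|_\Omega^2\lesssim\lambda_2+\eps_{3,0}$, and we conclude by Lemma~\ref{lem:proj}(b).

\step4 Proof that
\begin{equation}\label{eq:second}
|(A_L,\tau)_\Omega|+\|\mathds1_\Ic A_L\|_\Omega^2\lesssim\eps_{3,0}+\eps_{4,2}.
\end{equation}
By~\eqref{eq:residual}, the quantities $-(A_L,\tau)_\Omega$ and $\|\mathds1_\Ic A_L\|_\Omega^2$ are the expected sums of
\begin{align*}
\big(t_N(w-x),K_L(y-x)t_N(z-y)\big)_B&\quad\text{over chains $(w,x,y,z)$},\\
\big(K_L(y'-x)t_N(z'-y'),K_L(y-x)t_N(z-y)\big)_B&\quad\text{over chains $(z',y',x,y,z)$},
\end{align*}
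respectively, where $w\ne x$ and where each of the triples $(x,y,z)$ and $(x,y',z')$ consists of distinct points. By Lemma~\ref{lem:chain}, the patterns with four or five distinct points contribute $O(\eps_{4,2})$. We treat those with three distinct points separately, in order not to lose a logarithm in case~(i).
\begin{enumerate}[---]
\item If $w=y$, we apply Lemma~\ref{lem:chain} with $n=2$ to the chain $(x,y,z)$ and to the function $(K_L(a_1)^*t_N(a_1),t_N(a_2))_B$. This is allowed since the first factor is $O(\langle a_1\rangle^{1-2d})$, hence integrable. The contribution is $O(\eps_{3,0})$.
\item If $w=z$, we use $f_3\lesssim\lambda_3$ and~\eqref{eq:conv} to bound the contribution by a constant times
\[\lambda_3\iint\langle z\rangle^{1-d}\langle y\rangle^{-d}\langle z-y\rangle^{1-d}dydz\lesssim\lambda_3.\]
\item If $\{y',z'\}=\{y,z\}$, the Cauchy--Schwarz inequality bounds it by a constant times
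\[\lambda_3\iint\langle y\rangle^{-2d}\langle z-y\rangle^{2-2d}dydz\lesssim\lambda_3.\]
\end{enumerate}
This proves~\eqref{eq:second}.

\medskip
By~\eqref{eq:key}, \eqref{eq:second}, and the first bound in~\eqref{eq:first}, the left-hand side of~\eqref{eq:goal} is $O(\eps_{3,0}+\eps_{4,2})$. By the second bound in~\eqref{eq:first}, it is also $O(\eps_{3,0}+\lambda_2)$. This proves~\eqref{eq:goal}, and hence the proposition.\qed

\section{Physical interpretation of the results}

Formula~\eqref{eq:exact} separates two effects. The first is the backflow. In the screened problem, the weight of each particle is balanced by a counterforce spread over a distance of order $L$, and in the limit this replaces $f_2$ by $h_2$ in~\eqref{eq:normS}. The second is the resistance of the particles to strain, measured by $\dist(S,\Rc)^2$, which can only slow the suspension down. Under the sole assumption of Theorem~\ref{th:wp}, and at any density, we thus recover the Rotne--Prager upper bound
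\[e\cdot\bar V_\infty e\le V_S+\frac1{\lambda|B|}\int_{\R^d}m(y)h_2(0,y)\,dy.\]
The first effect is described exactly by pair statistics. The whole remainder $E_\infty$ comes from the second one.

\appendix
\section{Explicit calculations for a single sphere}\label{app}

We recall Stokes' solution in the form used above. Let $\Psi:=\Phi*\delta_{\partial B}$ and
\[\psi:=\Gc*(\tfrac ed\delta_{\partial B})=(\Id\triangle-\nabla^2)\Psi\,\tfrac ed,\qquad p:=-\tfrac ed\cdot\nabla\triangle\Psi.\]
Then $\psi\in\dot H^1(\R^d)^d$ is divergence-free and $-\Div\sigma(\psi,p)=\frac ed\delta_{\partial B}$. In $B$, the function $\Psi$ is smooth, radial, and biharmonic, hence of the form $c_0+c_1|x|^2$. So $\psi$ is constant and $p=0$ in $B$. As the stress vanishes there, the exterior traction on $\partial B$ is $\sigma(\psi,p)\nu=-\frac ed$. Its resultant is $-|B|e$ and its torque is zero, so $(\psi,p)=(\varphi^0,\pi^0)$. From
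\[\Gc(x)=\frac1{2d(d-2)|B|}\bigg(\frac{\Id}{|x|^{d-2}}+(d-2)\frac{x\otimes x}{|x|^d}\bigg)\]
we find that the constant value of $\varphi^0$ in $B$ is
\[\varphi^0(0)=|B|\fint_{\partial B}\Gc e=\frac{d-1}{d^2(d-2)}e=V_Se.\]
For $|x|>1$, the mean-value formula for biharmonic functions gives
\[\varphi^0(x)=|B|\Big(\Gc(x)+\frac1{2d}\triangle\Gc(x)\Big)e.\]
In particular, $|\varphi^0(x)|\lesssim\langle x\rangle^{2-d}$ and $|\nabla\varphi^0(x)|\lesssim\langle x\rangle^{1-d}$.

\end{document}
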